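\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\Hs}{\mathbb H}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\hn}{\mathcal H^{n-1}}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\dod}{\partial_D\Omega}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
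\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Griffith minimisers: Lipschitz boundaries and $p$-growth]
{Strong solutions to the Dirichlet problem for the Griffith energy:
Lipschitz boundaries and $p$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chambolle and Crismale proved that weak minimisers of the quadratic Griffith
energy are strong solutions if the Dirichlet boundary is of class $C^1$. We show
that this extends to all Lipschitz boundaries if and only if the dimension is
$n=2$. For $n\ge3$ it holds when the local Lipschitz constant is small at almost
every point, in particular for convex domains, but there is a Lipschitz domain
with everywhere differentiable boundary on which no strong solution exists. The
existence results cover bulk energies with $p$-growth, $1<p<\infty$: with
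Lipschitz data for $n\le3$, and in every dimension for non-degenerate energies
and $C^1$ data. For $n\ge4$ the latter result is new also away from the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We settle whether the Dirichlet problem for the Griffith fracture energy
\cite{FM} has strong solutions on Lipschitz domains, and we extend the existence
theory to bulk energies with $p$-growth. Let $\Omega\subset\Omega'$ be bounded
open subsets of $\Rn$, $n\ge2$, let $\dod:=\Omega'\cap\partial\Omega$, and fix
$u_0\in W^{1,\infty}(\Rn;\Rn)$, $\beta>0$, $p\in(1,\infty)$. A \emph{strong
solution} is a minimiser of
\begin{equation}\label{G}\tag{G}
(u,\Gamma)\mapsto\int_{\Omega'\sm\Gamma}W(e(u))\dx+\beta\,\hn(\Gamma)
\end{equation}
in the class
\[
\mathcal A:=\big\{(u,\Gamma)\colon \Gamma\text{ closed in }\Omega',\
u\in (W^{1,p}_{\rm loc}\cap C)(\Omega'\sm\Gamma;\Rn),\
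u=u_0\text{ a.e.\ in }\Omega'\sm\Omega\big\},
\]
where $e(u)$ is the symmetrised gradient. A pre-existing closed crack is treated
by removing it from $\Omega$ and $\Omega'$. The density $W$ satisfies the
convexity and growth conditions \eqref{eq:W} below. The model, from \cite{CFI}, is
\[
W(\xi)=\tfrac1p\big((\kappa+\C\xi:\xi)^{p/2}-\kappa^{p/2}\big),\qquad\kappa\ge0,
\]
with $\C$ positive definite on symmetric matrices. It is \emph{non-degenerate} if
$\kappa>0$, and \emph{quadratic} if $p=2$.

Since De Giorgi, Carriero and Leaci \cite{DCL}, such problems are solved through a
weak formulation. Here a \emph{weak minimiser} is a solution of
\begin{equation}\label{eq:weak}
\min\Big\{\int_{\Omega'}W(e(u))\dx+\beta\,\hn(J_u)\colon u\in GSBD^p(\Omega'),\
u=u_0\text{ a.e.\ in }\Omega'\sm\Omega\Big\},
\end{equation}
in the space introduced by Dal Maso \cite{DM}. Weak minimisers exist by
\cite{CCcomp}. They give strong solutions when the jump set $J_u$ is
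\emph{essentially closed}, that is $\hn(\Omega'\cap\ol{J_u}\sm J_u)=0$.

In the interior, essential closedness is due to Conti, Focardi and Iurlano
\cite{CFI} for $n=2$, and to Chambolle, Conti and Iurlano \cite{CCI} for quadratic
$W$ in any dimension. The estimates of \cite{CFIn} add the case $n=3$, $p\ne2$.
Friedrich, Labourie and Stinson \cite{FLS} extended these results to
quasi-minimisers, with the same restriction $n\le3$ for $p\neq2$; see \cite{Lab}
for finer interior properties. At the Dirichlet boundary, energies depending on
the full gradient are treated in \cite{CL,BG}. For the symmetrised gradient, the
best result we know is that of Chambolle and Crismale \cite{CC}, where $W$ is
quadratic and $\dod$ is of class $C^1$. They point out that $p$-growth is out of
reach for lack of elliptic estimates.

Call $x\in\dod$ an \emph{$L$-point} if, near $x$ and in suitable orthonormal
coordinates, $\Omega$ is the region above the graph of a function with Lipschitz
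constant at most $L$. We say that $\dod$ is \emph{almost flat} if $\hn$-almost all
its points are $\ell_0$-points, where $\ell_0>0$ is a small constant fixed in
Section~\ref{sec:strong}. This covers $C^1$ and piecewise $C^1$ boundaries,
boundaries with small Lipschitz constant, and all convex domains. Our main
existence results, Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, say that
every weak minimiser is a strong solution in each of the following cases:
\begin{itemize}
\item[(a)] $n=2$, and $\dod$ is Lipschitz;
\item[(b)] $n=3$ or $W$ is quadratic, and $\dod$ is almost flat;
\item[(c)] $n$ and $p$ are arbitrary, $W$ is non-degenerate, $u_0\in C^1$, and
$\dod$ is almost flat.
\end{itemize}
In the opposite direction, Theorem~\ref{thm:counter} gives, for every $n\ge3$ and
every quadratic $W$, a Lipschitz domain and a smooth datum for which \eqref{G} has
\emph{no} minimiser. Its boundary is differentiable everywhere, and smooth outside
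a compact set of arbitrarily small measure. By (b), that measure cannot be zero.

In cases (a) and (b) we prove a density lower bound, by the contradiction scheme
of \cite{DCL,BG,CC}. The compactness step (Theorem~\ref{thm:comp}) rests on the
Korn inequality of Cagnetti, Chambolle and Scardia \cite{CCS} and on a reflection.
We let the step of the iteration depend on the ball, so that only a qualitative
decay of the bulk energy is needed. On planar Lipschitz domains we obtain it from
the integrability of the boundary traction. This is a nonlinear version of the
Rellich estimates of \cite{DKV}, and we derive it by Savar\'e's translation method
\cite{Sav}.

For $n\ge4$ no such decay is known at every point, and case (c) is proved without
a density lower bound. We show that no crack is present near a ball in which the
energy is small and the strain is nearly constant. The linearisation used here is
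classical in partial regularity \cite{Ev,CFIn}. We then count the remaining balls,
and find that the points of vanishing energy density which escape this criterion
form a set of dimension at most $n-3/2$.

The counterexample uses the principle that strong elastic singularities nucleate
cracks, established for planar antiplane elasticity in \cite{CGP}. For $n\ge3$ the
tip of a thin clamped needle produces such a singularity. We arrange needles so
that every nonzero solution is singular at some of them.

One case is left open: $n\ge4$ with $W$ not quadratic, when $W$ is degenerate or
$u_0$ is only Lipschitz. Our method would then need a decay estimate for the bulk
problem at every point, which is related to the open regularity question of
\cite{CFIn}.

\section{Notation and preliminaries}\label{sec:prel}

We write $x=(x',x_n)$, $B_r=B_r(0)$, $\Hs=\{x_n\le0\}$, $B_r^+=B_r\sm\Hs$, and $|E|$
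for the Lebesgue measure $\Ln(E)$. The space of symmetric $n\times n$ matrices is
$\M$, and $\odot$ is the symmetrised tensor product. A \emph{rigid motion} is an
affine map $a$ with $e(a)=0$. Subsequences are not relabelled.

\medskip\noindent\textbf{Function spaces.}
We refer to \cite{DM} for $GSBD^p$. Its elements have $e(u)\in L^p$ and a countably
rectifiable jump set with $\hn(J_u)<\infty$. Two of them can be glued along a
sphere, and if they agree on a set then so do their strains, almost everywhere on
that set. The next result is \cite[Theorem~1.2]{CCS}, combined with the
isoperimetric inequality.

\begin{theorem}\label{thm:CCS}
If $B$ is a ball and $u\in GSBD^p(B)$, there are $v\in W^{1,p}(B;\Rn)$ and
$\omega\subset B$ such that $u=v$ in $B\sm\omega$ and, with $C=C(n,p)$,
\[
\|e(v)\|_{L^p(B)}\le C\|e(u)\|_{L^p(B)},\qquad |\omega|\le C\,\hn(J_u)^{n/(n-1)} .
\]
\end{theorem}

\noindent\textbf{Bulk energies.}
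For $t\ge0$ and $\Lambda\ge1$, let $\W(t,\Lambda)$ be the set of $F\in C^1(\M)$ with
$F(0)=0$ and $DF(0)=0$ which are locally $C^{2,1}$ in $\{t+|\xi|>0\}$ and satisfy
there
\begin{equation}\label{eq:W}
\Lambda^{-1}|\eta|^2\le\frac{D^2F(\xi)\eta:\eta}{(t+|\xi|)^{p-2}}\le\Lambda|\eta|^2,
\qquad |D^3F(\xi)|\le\Lambda(t+|\xi|)^{p-3}.
\end{equation}
Throughout, $W\in\W(\mu,\Lambda)$ with $\mu\in\{0,1\}$, and \emph{non-degenerate}
means $\mu=1$. These classes are invariant under rotations. If $F\in\W(t,\Lambda)$,
then $\lambda^{-p}F(\lambda\,\cdot)\in\W(t/\lambda,\Lambda)$. If
$F_h\in\W(t_h,\Lambda)$ and $t_h\to t$, a subsequence converges in $C^1_{\rm loc}$
to an element of $\W(t,\Lambda)$.

Let $V_t(\xi):=(t^2+|\xi|^2)^{(p-2)/4}\xi$, a homeomorphism of $\M$. With constants
depending only on $n,p,\Lambda$, one has $t^p+|V_t(\xi)|^2\simeq t^p+|\xi|^p$ and
(see \cite[Section~2]{CFIn})
\begin{equation}\label{eq:V}
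\begin{gathered}
|V_t(\xi)-V_t(\eta)|^2\simeq(t+|\xi|+|\eta|)^{p-2}|\xi-\eta|^2
\simeq(DF(\xi)-DF(\eta)):(\xi-\eta),\\
|V_t(\xi)-V_t(\eta)|^2\simeq F(\xi)-F(\eta)-DF(\eta):(\xi-\eta),\\
|DF(\xi)-DF(\eta)|\le C(t+|\xi|+|\eta|)^{p-2}|\xi-\eta| .
\end{gathered}
\end{equation}

An \emph{$L$-obstacle} is either $\emptyset$ or a set $D=\{x_n\le g(x')\}$ with
$\Lip g\le L$ and $g(0)\le0$. It is \emph{flat} if $L=0$. Any sequence of
$L$-obstacles has a convergent subsequence, in the sense that either the functions
$g_h$ converge locally uniformly, or the sets eventually leave every ball and the
limit is $\emptyset$.

\begin{definition}
Let $F\in\W(t,\Lambda)$ and let $D$ be an obstacle. A \emph{bulk solution} with data
$(t,F,D)$ is a function $w\in W^{1,p}(B_1;\Rn)$ with $w=0$ in $D$ and
$\Div DF(e(w))=0$ in $B_1\sm D$. We associate with it
\[
V:=V_t(e(w)),\qquad \nu:=(t^p+|V|^2)\Ln,\qquad
X(B):=\min_{P\in\M}\int_{B\sm D}|V-P|^2\dx .
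\]
\end{definition}

The equation can be tested with every compactly supported $W^{1,p}$ field that
vanishes in $D$, so $w$ minimises $\int F(e(w))$ under such perturbations. For
$y\in\ol{\Rn\sm D}$ and $B_\rho(y)\subset B_1$, the function
$w(y+\rho\,\cdot)/(\rho\lambda)$ is again a bulk solution, for which $\nu$ and $X$
are divided by $\rho^n\lambda^p$. We may thus normalise $\nu(B_1)=1$.

\medskip\noindent\textbf{Some regularity results.}
If $F$ is quadratic, bulk solutions are analytic in $B_1\sm D$. If moreover
$D\in\{\emptyset,\Hs\}$, then
\begin{equation}\label{eq:lin}
\|w\|_{C^2(B_s\sm D)}\le C_s\|w\|_{L^2(B_1)},\qquad s<1;
\end{equation}
see \cite[Chapter~6]{Mor}. For general $F$ we use the next two propositions. Their
interior versions are essentially known \cite{CFIn}, and we prove them in the
Appendix. We denote by $\nabla^*$ the full gradient if $D=\emptyset$, and the
gradient in $x'$ if $D=\Hs$.

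\begin{proposition}\label{prop:tang}
If $w$ is a bulk solution with $D\in\{\emptyset,\Hs\}$, then
$\int_{B_{3/4}}|\nabla^*V|^2\dx\le C\nu(B_1)$, with $C=C(n,p,\Lambda)$.
\end{proposition}

\begin{proposition}\label{prop:linear}
Let $D\in\{\emptyset,\Hs\}$, $U=B_1\sm D$, and let $w_k$ be bulk solutions with data
$(t_k,F_k,D)$. Assume that for some $\xi_k\in\M$, $K\ge1$ and $\delta_k\to0^+$
\[
K^{-1}\le t_k+|\xi_k|\le K,\qquad
\int_U|V_{t_k}(e(w_k))-V_{t_k}(\xi_k)|^2\dx\le K\delta_k^2 .
\]
Then along a subsequence there are $G_k\colon U\cap B_{3/4}\to\M$ with
\[
\Lip G_k\le C(n,p,\Lambda,K)\,\delta_k,\qquad
\int_{U\cap B_{3/4}}|V_{t_k}(e(w_k))-G_k|^2\dx=o(\delta_k^2).
\]
\end{proposition}

\section{Minimising sequences with vanishing jump and a Lipschitz obstacle}

The following counterpart of \cite[Theorem~4.1]{CC} allows for an arbitrary
Lipschitz constant and for varying integrands.

\begin{theorem}\label{thm:comp}
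Let $D_h\to D$ be $L$-obstacles, let $W_h\in\W(m_h,\Lambda)$ converge to $W_\infty$
with $m_h$ bounded, let $A_h\in L^\infty(B_1;\M)$ converge uniformly to a constant
$A$, and let $c_h>0$. Suppose that $w_h\in GSBD^p(B_1)$ vanishes in $D_h$ and
minimises
\[
v\mapsto\int_{B_1}W_h(A_h+e(v))\dx+c_h\hn(J_v)
\]
among the functions that vanish in $D_h$ and satisfy $\{v\ne w_h\}\Subset B_1$.
Suppose also that $j_h:=\hn(J_{w_h})\to0$ and that $\|e(w_h)\|_{L^p}+c_hj_h$ is
bounded. Then there is $w\in W^{1,p}(B_1;\Rn)$ with $w=0$ in $D$ and
$\Div DW_\infty(A+e(w))=0$ in $B_1\sm D$ such that, along a subsequence,
\[
e(w_h)\to e(w)\ \text{ in }L^p(B_s),\qquad c_h\hn(J_{w_h}\cap B_s)\to0
\qquad\text{for all }s<1 .
\]
The same holds, without the jump terms, for minimisers in $W^{1,p}$.
\end{theorem}

\begin{proof}
\textbf{Step 1. The limit.}
Let $v_h,\omega_h$ be given by Theorem~\ref{thm:CCS}. For minimisers in $W^{1,p}$ take
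$v_h=w_h$ and $\omega_h=\emptyset$; the competitors below then have no jump. By Korn's
inequality, $v_h-a_h$ is bounded in $W^{1,p}(B_1)$ for some rigid motions $a_h$.

If $D\cap B_1\ne\emptyset$, then $v_h$ vanishes on a fixed ball minus $\omega_h$. As
$|\omega_h|\to0$, the $a_h$ are bounded and we may take $a_h=0$. If
$D\cap B_1=\emptyset$, the constraint is eventually void on each compact subset of
$B_1$, and we subtract $a_h$ from $w_h$ and $v_h$. In both cases $v_h\weak w$ in
$W^{1,p}(B_1)$, with $w=0$ in $D$. Since $e(w_h)=e(v_h)$ outside $\omega_h$, we also
have $e(w_h)\weak e(w)$ in $L^p$.

The remaining assertions are local, and trivial in the interior of $D$. We prove
them in a small ball $B_\delta(y)\Subset B_1$, where $y\notin D$ or $y\in\partial D$.
Until the end of the proof, balls are centred at $y$.

\textbf{Step 2. Restoring the constraint.}
If $y\notin D$, take $B_\delta$ at positive distance from $D$ and set
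$\tilde v_h=v_h$, $\tilde\omega_h=\omega_h$. If $y\in\partial D$, consider the maps
$R_h(x)=(x',2g_h(x')-x_n)$. They are uniformly bi-Lipschitz and preserve measure, and
for $\delta$ small and $h$ large they send $B_\delta$ into the unit ball. Set
\[
\tilde v_h:=v_h-v_h\circ R_h\ \text{ in }B_\delta\sm D_h,\qquad
\tilde v_h:=0\ \text{ in }D_h,\qquad\tilde\omega_h:=\omega_h\cup R_h(\omega_h).
\]
In both cases $\tilde v_h$ is bounded in $W^{1,p}(B_\delta)$, vanishes in $D_h$, and
equals $w_h$ outside $\tilde\omega_h$. Here we used that $v_h=0$ in $D_h\sm\omega_h$.
As $|\tilde\omega_h|\le Cj_h^{n/(n-1)}$, we get $\tilde v_h\to w$ in $L^p(B_\delta)$
and $c_h|\tilde\omega_h|\to0$.

\textbf{Step 3. Comparison.}
Let $\pi$ be a weak$^*$ limit of $(1+|e(w)|^p+|e(\tilde v_h)|^p)\Ln$ in $B_\delta$. Take
$\rho<\delta$ with $\pi(\partial B_\rho)=0$, and $\varphi\in C^\infty_c(B_\rho\sm D;\Rn)$.
We claim that
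\begin{equation}\label{eq:limsup}
\limsup_h\Big(\int_{B_\rho}W_h(A_h+e(w_h))\dx+c_h\hn(J_{w_h}\cap B_\rho)\Big)
\le\int_{B_\rho}W_\infty(A+e(w+\varphi))\dx .
\end{equation}
Let $z_h:=w(\cdot-\eps_he_n)+\varphi$, where $\eps_h=\sup_{|x'|\le1}|g_h-g|$ if
$y\in\partial D$ and $\eps_h=0$ otherwise. Then $z_h\to w+\varphi$ in
$W^{1,p}(B_\delta)$, and $z_h=0$ in $D_h\cap B_\delta$ for $h$ large. Fix
$\rho<\rho_1<\rho_2<\delta$ and a cut-off $\psi\in C_c^\infty(B_{\rho_1};[0,1])$ equal to
$1$ in $B_\rho$.

Let $N_h\subset B_\delta$ be the set of points where $\tilde\omega_h$ does not have
density zero or $\tilde v_h$ has no approximate limit. Then $|N_h|\le|\tilde\omega_h|$,
so there is $s_h\in(\rho_1,\rho_2)$ with
$\hn(N_h\cap\partial B_{s_h})\le|\tilde\omega_h|/(\rho_2-\rho_1)$. Define
\[
\zeta_h:=\psi z_h+(1-\psi)\tilde v_h\ \text{ in }B_{s_h},\qquad
\zeta_h:=w_h\ \text{ elsewhere}.
\]
This is an admissible competitor. Near $\partial B_{s_h}$ it equals $\tilde v_h$ outside
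$\tilde\omega_h$, so $J_{\zeta_h}\cap\partial B_{s_h}\subset N_h$. Hence
$c_h\hn(J_{\zeta_h}\cap\ol B_{s_h})\to0$. Since $z_h-\tilde v_h\to0$ in
$L^p(B_\delta\sm B_\rho)$,
\[
\limsup_h\int_{B_{s_h}}W_h(A_h+e(\zeta_h))\dx\le
\int_{B_\rho}W_\infty(A+e(w+\varphi))\dx+C\pi(\ol B_{\rho_2}\sm B_\rho).
\]
By minimality and $W_h\ge0$, we obtain \eqref{eq:limsup} on letting
$\rho_2\downarrow\rho$.

\textbf{Step 4. Conclusion.}
Put $\xi_h=A_h+e(w_h)$ and $\eta_h=A_h+e(w)$. By \eqref{eq:V},
\[
W_h(\xi_h)\ge W_h(\eta_h)+DW_h(\eta_h):(\xi_h-\eta_h)+c\,|V_{m_h}(\xi_h)-V_{m_h}(\eta_h)|^2 .
\]
The integral over $B_\rho$ of the first term on the right tends to
$\int_{B_\rho}W_\infty(A+e(w))$. That of the second tends to zero, because
$DW_h(\eta_h)$ converges strongly in $L^{p'}$. So \eqref{eq:limsup} with $\varphi=0$
shows that the integral of the third term and the jump term tend to zero. By
\eqref{eq:V}, and H\"older's inequality if $p<2$, we get $e(w_h)\to e(w)$ in
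$L^p(B_\rho)$. For general $\varphi$, \eqref{eq:limsup} now says that $w$ is a
minimiser, and the equation follows.
\end{proof}

We shall use that, if $t_h\to t$, then $V_{t_h}(e(w_h))\to V_t(e(w))$ strongly in
$L^2_{\rm loc}(B_1)$ and weakly in $L^2(B_1)$.

\section{Decay estimates for the bulk problem}

In this section $\Lambda$ is fixed, and constants may depend on $n,p,\Lambda$.

\begin{lemma}\label{lem:poinc}
Let $w$ be a bulk solution with $D\in\{\emptyset,\Hs\}$.
\begin{itemize}
\item[(i)] If $\nabla^*V=0$ in $B_1$, then $V$ is constant in $B_1\sm D$.
\item[(ii)] For every $\eps>0$ there is $C_\eps$, independent of $w$, such that
\[
X(B_{1/2})\le\eps\,\nu(B_1)+C_\eps\int_{B_1}|\nabla^*V|^2\dx .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Only $D=\Hs$ needs a proof. For $l<n$, the function $w(\cdot+he_l)-w$ has zero
strain on the convex set where it is defined, and vanishes in $\Hs$. It is therefore
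zero, and $w=w(x_n)$. By the equation, $DF(w'\odot e_n)e_n$ is constant for $x_n>0$.
Since $a\mapsto DF(a\odot e_n)e_n$ is strictly monotone, $w'$ is constant there.

(ii) Otherwise there are bulk solutions with $\nu_k(B_1)=1$, $X_k(B_{1/2})\ge\eps$ and
$\nabla^*V_k\to0$ in $L^2(B_1)$. Their limit, given by Theorem~\ref{thm:comp},
contradicts (i).
\end{proof}

The next result is the estimate behind cases (a) and (b).

\begin{proposition}\label{prop:decay}
Let $w$ be a bulk solution with $t=0$. Assume that $n=2$, or else that $D$ is flat and
either $n=3$ or $F$ is quadratic. Then
$\liminf_{\rho\to0}\rho^{1-n}\nu(B_\rho)=0$.
\end{proposition}

\begin{proof}
If $0\notin D$ we pass to a smaller ball. So we assume that $D=\emptyset$ or $g(0)=0$.
The quadratic case follows from \eqref{eq:lin}.

In the other cases, suppose that $\nu(B_\rho)\ge c\rho^{n-1}$ for all small $\rho$, with
$c>0$. Given $\theta\in(0,1/2]$, there are then $\rho_k\to0$ with
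$\nu(B_{\theta\rho_k})\ge\theta^{n-3/4}\nu(B_{\rho_k})$, as otherwise iteration would give
$\nu(B_\rho)=O(\rho^{n-3/4})$. Let $\lambda_k^p=\rho_k^{-n}\nu(B_{\rho_k})$ and
$w_k=w(\rho_k\,\cdot)/(\rho_k\lambda_k)$. Theorem~\ref{thm:comp} yields a limit bulk
solution $\bar w$ with
\begin{equation}\label{eq:blow}
\bar\nu(B_1)\le1,\qquad\bar\nu(B_\theta)\ge\theta^{n-3/4}.
\end{equation}

\textbf{The case $n=3$.} Take $\theta=1/2$. By Proposition~\ref{prop:tang},
\[
\int_{B_1}|\nabla^*V_k|^2\dx=\frac{\rho_k^2}{\nu(B_{\rho_k})}\int_{B_{\rho_k}}|\nabla^*V|^2\dx
\le\frac1c\int_{B_{\rho_k}}|\nabla^*V|^2\dx\to0 .
\]
Lemma~\ref{lem:poinc}(i) gives $\bar\nu(B_{1/2})\le2^{-3}$, against \eqref{eq:blow}.

\textbf{The case $n=2$.} By Proposition~\ref{prop:tang} and the embedding
$W^{1,2}\subset L^8$, every bulk solution with $t=0$ and empty obstacle satisfies
$\nu(B_\theta)\le C_*\theta^{3/2}\nu(B_1)$. Fix $\theta$ with $C_*\theta^{1/4}<1$. To
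contradict \eqref{eq:blow}, it suffices to show that $\bar w$ solves the equation in the
whole of $B_1$. We may assume $g(0)=0$. Let $\sigma=DF(e(w))$ and
$\Sigma_h=\{g(x_1)<x_2<g(x_1)+h\}\cap B_{1/2}$. Constants may now depend on $w$ and $g$.

We first show that, for small $h$,
\begin{equation}\label{eq:strip}
\int_{\Sigma_h}|e(w)|^p\dx\le Ch .
\end{equation}
Take $\psi\in C_c^\infty(B_{3/4};[0,1])$ equal to $1$ in $B_{1/2}$, and put
$w^h=w(\cdot-he_2)$ and $z=w+\psi(w^h-w)$. Then $z=0$ in $D\cup\Sigma_h$. By the equation
and \eqref{eq:V},
\[
\int_{B_1}\big(F(e(z))-F(e(w))\big)\dx\simeq\int_{B_1}|V_0(e(z))-V_0(e(w))|^2\dx
\ge\int_{\Sigma_h}|e(w)|^p\dx .
\]
We have $e(z)=\psi e(w^h)+(1-\psi)e(w)+\nabla\psi\odot(w^h-w)$ and
$\|w^h-w\|_{L^p(B_{3/4})}\le Ch$. By convexity, the left-hand side is thus at most
\[
\int\psi\,\big(F(e(w^h))-F(e(w))\big)\dx+Ch
=\int\big(\psi(\cdot+he_2)-\psi\big)F(e(w))\dx+Ch\le Ch .
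\]
This proves \eqref{eq:strip}.

Next let $\varphi\in C_c^\infty(B_{1/2};\R^2)$ and
$\zeta_h=(1-(x_2-g(x_1))_+/h)_+$. The field $(1-\zeta_h)\varphi$ vanishes in $D$, and so
does $\sigma$. Hence
\[
\Big|\int\sigma:e(\varphi)\dx\Big|=\Big|\int_{\Sigma_h}\sigma:e(\zeta_h\varphi)\dx\Big|
\le\frac Ch\|\sigma\|_{L^{p'}(\Sigma_h)}\|\varphi\|_{L^p(\Sigma_h)}+o(1).
\]
By \eqref{eq:strip}, the upper limit of the right-hand side as $h\to0$ is at most
$C\|\varphi\|_{L^p(\partial D)}$. So there is $f\in L^{p'}(\partial D\cap B_{1/2};\R^2)$ with
$\int\sigma:e(\varphi)\dx=\int_{\partial D}f\cdot\varphi\,\mathrm d\mathcal H^1$.

The stress of $w_k$ is $\sigma_k=\lambda_k^{1-p}\sigma(\rho_k\,\cdot)$. For
$\varphi\in C_c^\infty(B_1;\R^2)$, scaling and H\"older's inequality give
\[
\Big|\int_{B_1}\sigma_k:e(\varphi)\dx\Big|\le
C(\rho_k\lambda_k^p)^{-1/p'}\|f\|_{L^{p'}(\partial D\cap B_{\rho_k})}\|\varphi\|_\infty .
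\]
This tends to zero, since $\rho_k\lambda_k^p\ge c$. Therefore $\bar w$ solves the equation
in $B_1$.
\end{proof}

For case (c) we need two further estimates. The first says that a nearly constant strain
stays so at smaller scales. The second bounds the set where this never occurs.

\begin{proposition}\label{prop:pers}
There are $\theta\in(0,1/8)$ and $\eps_0\in(0,1/2)$ with the following property. Let $w$ be
a bulk solution with flat $D$, and suppose that for some $P\in\M$
\[
\int_{B_1\sm D}|V-P|^2\dx\le\eps_0,\qquad \tfrac12\le t^p|B_1|+|P|^2|B_1\sm D|\le1 .
\]
Then $X(B_\theta)<\eps_0\,\nu(B_\theta)$ and $\nu(B_\theta)<\frac12\theta^{n-1}$.
\end{proposition}

\begin{proof}
Fix $\theta<1/8$, and suppose that the statement fails for $\eps_0=\delta_k^2\to0$. Write
$P_k=V_{t_k}(\xi_k)$, so that $t_k+|\xi_k|\simeq1$. We have
$\nu_k(B_\theta)=t_k^p|B_\theta|+|P_k|^2|B_\theta\sm D_k|+o(1)$, and $D_k$ fills at most half
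of each ball centred at $0$. For $k$ large, therefore,
\[
\theta^n/5\le\nu_k(B_\theta)\le3\theta^n<\tfrac12\theta^{n-1}.
\]
If $D_k=\{x_n\le-\gamma_k\}$ with $\gamma_k<1/4$, we apply Proposition~\ref{prop:linear},
rescaled, in $B_{3/4}(-\gamma_ke_n)$. Otherwise we apply it in $B_{1/4}$. In both cases
$X_k(B_\theta)\le C\theta^{n+2}\delta_k^2+o(\delta_k^2)$ along a subsequence, with $C$
independent of $\theta$. This is a contradiction if $5C\theta^2<1$.
\end{proof}

\begin{proposition}\label{prop:bad}
Let $w$ be a bulk solution with $D\in\{\emptyset,\Hs\}$. Let $Z\subset\ol B_{1/2}$, with
$Z\subset\partial\Hs$ if $D=\Hs$, and suppose that $X(B_\rho(y))\ge\eps_0\nu(B_\rho(y))$ for
all $y\in Z$ and $\rho\le1/4$. Then the sets $Z_\rho=\{\dist(\cdot,Z)<\rho\}$ satisfy
\[
\nu(Z_\rho)\le C\rho^2\nu(B_1)\qquad\text{for }\rho\le1/4 .
\]
\end{proposition}

\begin{proof}
Take a maximal $\rho/4$-separated subset $\{y_i\}$ of $Z$. The balls $B_{\rho/2}(y_i)$ cover
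$Z_{\rho/4}$. The balls $B_\rho(y_i)$ lie in $Z_\rho\subset B_{3/4}$ and have bounded overlap.
By Lemma~\ref{lem:poinc}(ii),
\[
\eps_0\,\nu(B_{\rho/2}(y_i))\le\eps\,\nu(B_\rho(y_i))+C_\eps\rho^2\int_{B_\rho(y_i)}|\nabla^*V|^2\dx .
\]
We sum over $i$, choose $\eps$ small and use Proposition~\ref{prop:tang}. This gives
$\nu(Z_{\rho/4})\le\frac1{32}\nu(Z_\rho)+C\rho^2\nu(B_1)$, and the claim follows by iteration.
\end{proof}

\section{Existence of strong minimisers with Dirichlet condition}\label{sec:strong}

Let $u$ be a weak minimiser. Set $\hat u=u-u_0$, $M=\|e(u_0)\|_\infty$, and
\[
\m:=\big(1+|V_1(e(\hat u))|^2\big)\Ln+\beta\,\hn\llcorner J_u,\qquad
E(x,r):=r^{1-n}\m(B_r(x)).
\]
Comparing $u$ with the function equal to $u_0$ in $B_r(x)$ and to $u$ elsewhere, we get
\begin{equation}\label{eq:upper}
E(x,r)\le C_0\qquad\text{if }B_r(x)\Subset\Omega',\ r\le1,
\end{equation}
with $C_0=C_0(n,p,\Lambda,\beta,M)$. Standard density theorems (see
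\cite[Section~2.9]{AFP}) give
\begin{equation}\label{eq:dens}
\begin{aligned}
\liminf_{r\to0}E(x,r)&>0&&\text{for $\hn$-a.e.\ }x\in J_u,\\
\lim_{r\to0}E(x,r)&=0&&\text{for $\hn$-a.e.\ }x\in\Omega'\sm J_u .
\end{aligned}
\end{equation}
Let $\Gamma_u\subset\ol\Omega$ be the support of $\hn\llcorner J_u$ in $\Omega'$. The first
lemma needs no assumption on $\dod$.

\begin{lemma}\label{lem:holder}
We have $u\in(W^{1,p}_{\rm loc}\cap C^{0,1-1/p}_{\rm loc})(\Omega'\sm\Gamma_u;\Rn)$. In
particular $\Gamma_u=\Omega'\cap\ol{J_u}$.
\end{lemma}

\begin{proof}
The Sobolev regularity follows from Theorem~\ref{thm:CCS}. Let $x$ vary in a compact subset
of $\Omega'\sm\Gamma_u$, let $r$ be small, and let $S_r$ be the mean of $\nabla u$ on $B_r(x)$.
By Korn's inequality and \eqref{eq:upper}, $\int_{B_r(x)}|\nabla u-S_r|^p\le Cr^{n-1}$. Hence
$|S_r-S_{r/2}|\le Cr^{-1/p}$, and a dyadic sum gives $|S_r|\le Cr^{-1/p}$. Thus
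$\int_{B_r(x)}|\nabla u|^p\le Cr^{n-1}$, and Morrey's lemma applies.
\end{proof}

A ball $B_r(x)\Subset\Omega'$, with $x\in\ol\Omega$ and $r\le1$, is an \emph{$L$-ball} if, in
suitable orthonormal coordinates, $B_r(x)\sm\Omega=B_r(x)\cap(x+rD)$ for an $L$-obstacle $D$.
Any smaller ball contained in it and centred in $\ol\Omega$ is again an $L$-ball. We regard
the points of $\Omega$ as $L$-points for every $L$. Then all small balls centred at an
$L$-point are $L$-balls.

Given an $L$-ball, we rescale by setting
\begin{equation}\label{eq:resc}
\lambda^p=\frac{E(x,r)}r,\qquad t=\frac1\lambda,\qquad c=\frac\beta{E(x,r)},\qquad
w(y)=\frac{\hat u(x+ry)}{r\lambda}.
\end{equation}
Then $w$ has the minimality property of Theorem~\ref{thm:comp}, with integrand
$\lambda^{-p}W(\lambda\,\cdot)\in\W(\mu t,\Lambda)$ and with $A(y)=t\,e(u_0)(x+ry)$. The measure
$\m$ becomes the probability measure
\[
\m^\#=\big(t^p+|V_t(e(w))|^2\big)\Ln+c\,\hn\llcorner J_w\quad\text{on }B_1 ,
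\]
and $E(x,\tau r)=\tau^{1-n}\m^\#(B_\tau)E(x,r)$. In particular $t^p\le1/|B_1|$. In the
contradiction arguments below, all the data $\Omega,\Omega',W,\beta,u_0$ may vary along the
sequence.

\begin{lemma}\label{lem:decay}
Let $n=2$ and $L\ge0$. Alternatively, let $n=3$ or $W$ be quadratic, and let $L=\ell_0$ for
a sufficiently small $\ell_0(n,p,\Lambda)>0$. There are $\eps,\tau_0\in(0,1/2)$, depending only
on $n,p,\Lambda,L$, such that if $B_r(x)$ is an $L$-ball with
\[
\hn(J_u\cap B_r(x))\le\eps r^{n-1},\qquad(1+M)^pr\le\eps E(x,r),
\]
then $E(x,\tau r)\le\frac12E(x,r)$ for some $\tau\in[\tau_0,1/2]$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples in which $\eps$ and $\tau_0$ tend to zero,
and so does $L$ in the second alternative. After the rescaling \eqref{eq:resc} we have
$\hn(J_{w_h})\to0$, $t_h\to0$ and $A_h\to0$ uniformly. Theorem~\ref{thm:comp} gives a bulk
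solution as in Proposition~\ref{prop:decay}, and $\m_h^\#(B_\tau)\to\nu(B_\tau)$ for $\tau<1$.
Hence $\tau^{1-n}\nu(B_\tau)\ge1/2$ for every $\tau\le1/2$, which contradicts that proposition.
\end{proof}

\begin{theorem}\label{thm:dlb}
In the situation of Lemma~\ref{lem:decay} there are $\theta_0,r_0>0$, depending only on
$n,p,\Lambda,L,\beta,M$, such that
\[
\hn(J_u\cap B_r(x))\ge\theta_0r^{n-1}
\]
for every $L$-ball with $x\in\ol{J_u}$ and $r\le r_0$.
\end{theorem}

\begin{proof}
Put $K=2^{n-1}(1+M)^p/\eps$. If $B_\rho(y)$ is an $L$-ball with
$\hn(J_u\cap B_\rho(y))\le\eps\rho^{n-1}$, there is $\rho'\in[\tau_0\rho,\rho/2]$ with
\begin{equation}\label{eq:step}
E(y,\rho')\le\max\{\tfrac12E(y,\rho),K\rho\}.
\end{equation}
Indeed, either Lemma~\ref{lem:decay} applies, or its second hypothesis fails and
$\rho'=\rho/2$ works. Choose $r_0$ and $N$ with $Kr_0\le\beta\eps$ and $2^{-N}C_0\le\beta\eps$,
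and let $\theta_0=\eps(\tau_0^N/2)^{n-1}$.

Suppose that $\hn(J_u\cap B_r(x))<\theta_0r^{n-1}$, and let $y\in\ol\Omega\cap B_{r/2}(x)$. By
the choice of $\theta_0$ we can apply \eqref{eq:step} $N$ times, starting from $\rho_0=r/2$.
By \eqref{eq:upper} we reach a radius $\rho_N$ with $E(y,\rho_N)\le\beta\eps$. This bound
implies the hypothesis of \eqref{eq:step} and is preserved by it. The iteration therefore
goes on indefinitely, and $E(y,\rho_k)\to0$. By \eqref{eq:dens},
$\hn(J_u\cap B_{r/2}(x))=0$, so $x\notin\Gamma_u$.
\end{proof}

We turn to case (c), so $\mu=1$ and $u_0\in C^1$. If $W_\infty\in\W(t,\Lambda)$ and $|A|\le Mt$,
then
\begin{equation}\label{eq:shift}
F(\xi):=W_\infty(A+\xi)-W_\infty(A)-DW_\infty(A):\xi
\end{equation}
belongs to $\W(t,\Lambda')$ for some $\Lambda'=\Lambda'(p,\Lambda,M)$, because
$t+|A+\xi|\simeq t+|\xi|$. Let $\theta,\eps_0$ be the constants of
Proposition~\ref{prop:pers} for $\Lambda'$. We call $B_r(x)$ \emph{good} if
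\begin{equation}\label{eq:good}
\min_{P\in\M}\int_{B_r(x)\cap\Omega}|V_1(e(\hat u))-P|^2\,\mathrm dy+\beta\,\hn(J_u\cap B_r(x))
<\eps_0\,\m(B_r(x)),
\end{equation}
and \emph{bad} otherwise. We call it \emph{$\ell$-small} if it is an $\ell$-ball,
$E(x,r)\le\beta\ell$, and the oscillation of $e(u_0)$ on it is at most $\ell$.

\begin{lemma}\label{lem:goodbad}
There are $\ell_0,\tau\in(0,1/4)$, depending only on $n,p,\Lambda,M$, such that the following
holds for every $\ell_0$-small ball $B_r(x)$.
\begin{itemize}
\item[(i)] If $B_r(x)$ is good, then $B_{\theta r}(x)$ is good and
$E(x,\theta r)\le\frac12E(x,r)$.
\item[(ii)] Let $x_1,\dots,x_N\in B_{r/2}(x)$ have mutual distances at least $\tau r/2$, and
let $B_\rho(x_i)$ be bad for all $i$ and all $\rho\le r/4$. Assume that $B_r(x)\subset\Omega$,
or that $x$ and all the $x_i$ lie in $\partial\Omega$. Then
\[
\sum_i\m(B_{\tau r}(x_i))\le\tau^{3/2}\,\m(B_r(x)).
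\]
\end{itemize}
\end{lemma}

\begin{proof}
Consider a sequence of $\ell_h$-small balls with $\ell_h\to0$, rescaled by \eqref{eq:resc}.
Then $\hn(J_{w_h})\le\ell_h$. Along a subsequence, $t_h\to t$ and $A_h$ converges uniformly
to a constant $A$ with $|A|\le Mt$. By Theorem~\ref{thm:comp}, the limit is a bulk solution
with flat obstacle and integrand \eqref{eq:shift}. On balls compactly contained in $B_1$, the
rescaled left and right sides of \eqref{eq:good} converge to $X$ and $\eps_0\nu$.

(i) Suppose that the balls are good, and let $P_h$ be the mean of $V_{t_h}(e(w_h))$ on
$B_1\sm D_h$. The rescaled left side of \eqref{eq:good} equals
$1-t_h^p|B_1|-|P_h|^2|B_1\sm D_h|$, and is less than $\eps_0$. So the limit satisfies the
hypotheses of Proposition~\ref{prop:pers} with $P=\lim P_h$. The conclusions there are strict
inequalities, so (i) holds for $h$ large.

(ii) Here the limit obstacle is $\emptyset$ or $\Hs$. For fixed $\tau$ the number $N$ is
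bounded, so we may assume that it is constant and that the rescaled points converge to points
$y_i$. These are $\tau/2$-separated, and $Z=\{y_i\}$ satisfies the hypotheses of
Proposition~\ref{prop:bad}. By bounded overlap,
$\sum_i\nu(B_\tau(y_i))\le C\nu(Z_\tau)\le C'\tau^2$, with $C'$ independent of $\tau$. If $\tau$
is chosen with $C'\tau^{1/2}<1$, then (ii) holds for $h$ large.

Thus neither assertion can fail along a sequence with $\ell_h\to0$.
\end{proof}

We can now prove the main existence theorem. Almost flatness refers to the constant $\ell_0$
of Lemma~\ref{lem:decay} in case (b), and to that of Lemma~\ref{lem:goodbad} in case (c).

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $W\in\W(\mu,\Lambda)$ and $u_0\in W^{1,\infty}(\Rn;\Rn)$. Assume one of the
following:
\begin{itemize}
\item[(a)] $n=2$, and $\dod$ is Lipschitz;
\item[(b)] $n=3$ or $W$ is quadratic, and $\dod$ is almost flat;
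\item[(c)] $\mu=1$, $u_0\in C^1$, and $\dod$ is almost flat.
\end{itemize}
Then every solution $u$ of \eqref{eq:weak} satisfies
\[
\hn(\Omega'\cap\ol{J_u}\sm J_u)=0,\qquad
u\in(W^{1,p}_{\rm loc}\cap C^{0,1-1/p}_{\rm loc})(\Omega'\sm\ol{J_u};\Rn).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:holder} and \eqref{eq:dens}, it is enough to show that $\hn$-a.e.\
$x\in\Omega'\cap\ol\Omega$ with $E(x,r)\to0$ lies outside $\Gamma_u$. In cases (a) and (b) this
follows from Theorem~\ref{thm:dlb}. In case (c), let $x$ be an $\ell_0$-point with $E(x,r)\to0$.
All sufficiently small balls centred at $x$ are then $\ell_0$-small. There are two
possibilities.

\textbf{Part 1. There are arbitrarily small good balls centred at $x$.}
Choose a good ball $B_r(x)$ such that $E(x,r)<\beta\ell_0$ and $B_{2r}(x)$ is $\ell_0$-small.
Both sides of \eqref{eq:good} are left continuous in $r$, so after decreasing $r$ slightly we
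may assume that $\m(\partial B_r(x))=0$. By continuity, $B_r(y)$ is then good and
$\ell_0$-small for all $y\in\ol\Omega$ close to $x$. Lemma~\ref{lem:goodbad}(i) can be iterated,
and gives $E(y,\theta^jr)\to0$ for all these $y$. By \eqref{eq:dens}, $x\notin\Gamma_u$.

\textbf{Part 2. All small balls centred at $x$ are bad.}
We show that such points form an $\hn$-negligible set. For $k\in\mathbb N$, let $Y_k$ be the
set of $x\in\dod$ such that $B_r(x)$ is bad and $\ell_0$-small for all $r\le1/k$. Let $Y_k'$ be
the set of $x$ with the same property and with $B_{1/k}(x)\subset\Omega$. These sets cover the
points in question. Let $Y$ be one of them, and let $x\in Y$ and $r\le1/k$.

If $\{x_i\}$ is a maximal $\tau r/2$-separated subset of $Y\cap B_{r/2}(x)$, then the balls
$B_{\tau r/2}(x_i)$ cover $Y\cap B_{r/2}(x)$, and Lemma~\ref{lem:goodbad}(ii) applies. We repeat
the construction in each $B_{\tau r}(x_i)$. After $j$ steps, $Y\cap B_{r/2}(x)$ is covered by
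$N_j$ balls of radius $\tau^jr/2$, and the doubled balls have total $\m$-measure at most
$\tau^{3j/2}\m(B_r(x))$. Since $\m\ge\Ln$,
\[
N_j\,|B_1|\,(\tau^jr)^n\le\tau^{3j/2}\,\m(B_r(x)).
\]
Thus $Y$ has Hausdorff dimension at most $n-3/2$.
\end{proof}

\begin{corollary}\label{cor:main}
Under the assumptions of Theorem~\ref{thm:main}, problem \eqref{G} has strong solutions.
Indeed, $(u,\Omega'\cap\ol{J_u})$ is one for every weak minimiser $u$.
\end{corollary}

\begin{proof}
Weak minimisers exist by \cite{CCcomp}. By Theorem~\ref{thm:main} the pair belongs to
$\mathcal A$, and its energy is the minimum in \eqref{eq:weak}. Let $(v,\Gamma)\in\mathcal A$ have
finite energy. In any direction, almost every line meets $\Gamma$ in finitely many points. The
slicing definition of \cite{DM}, with the measure $|e(v)|\Ln+\hn\llcorner\Gamma$, then shows that
$v\in GSBD^p(\Omega')$. As $J_v\subset\Gamma$, the energy of $(v,\Gamma)$ is at least that minimum.
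\end{proof}

\begin{remark}
For quadratic $W$ the function $u$ is smooth in $\Omega\sm\ol{J_u}$, so it is a strong solution
also in the sense of \cite{CC}. For other $W$ we make no claim of $C^1$ regularity. The proofs
use only minimality under perturbations supported in balls. Taking $\Omega'=\Omega$ and $u_0=0$
in (c), we obtain essential closedness for interior local minimisers, for all $n$ and $p$.
\end{remark}

\section{A Lipschitz domain without strong minimisers}

In this section $n\ge3$ and $W(\xi)=\C\xi:\xi$. By \emph{the system} we mean $\Div\C e(w)=0$. If
$w\in H^1_{\rm loc}$ vanishes below a Lipschitz graph and solves the system above it, testing
with $\psi^2w$ gives the Caccioppoli inequality
\[
\|\nabla(\psi w)\|_{L^2}\le C\||w|\,\nabla\psi\|_{L^2},\qquad\psi\in C_c^\infty,
\]
with $C$ independent of the graph. We also use that a segment has zero $H^1$-capacity. Let
$\mathcal C_L=\{x_n\le-L|x'|\}$.

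\begin{lemma}\label{lem:tip}
There are $\eta\in(0,1/2]$ and $L_0$ such that the following holds for $L\ge L_0$. Let
$w\in H^1(B_1;\Rn)$ vanish in $\mathcal C_L$ and solve the system in $B_1\sm\mathcal C_L$. If
$\fint_{B_1}|w-c|^2\le\eta^2|c|^2$ for some $c\in\Rn\sm\{0\}$, then $w\notin C^{0,1/2}(B_1;\Rn)$.
\end{lemma}

\begin{proof}
Solutions $v$ in the whole ball satisfy
$\sup_{B_{1/2}}(|v|+|\nabla v|)\le C_1(\fint_{B_1}|v|^2)^{1/2}$. Fix $\vartheta<1/4$ and
$\eta\le1/2$ with $C_1\vartheta\le1/4$ and $C_1\eta\le1/2$. We claim that, for $L$ large, there is
$c'$ with
\begin{equation}\label{eq:tip}
|c'|\ge|c|/2,\qquad\fint_{B_\vartheta}|w-c'|^2\dx\le\eta^2|c'|^2 .
\end{equation}
Otherwise, take counterexamples with $L\to\infty$ and $|c|=1$. By the Caccioppoli inequality they
converge in $L^2_{\rm loc}(B_1)$, along a subsequence, to some $\bar w\in H^1_{\rm loc}$. This
function solves the system outside a segment, hence in $B_1$. Apply the estimate above to
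$\bar w-\bar c$, where $\bar c$ is the limit of the constants. With $c'=\bar w(0)$ we find
$|c'|\ge1/2$ and $|\bar w-c'|\le\eta/4$ in $B_\vartheta$. So \eqref{eq:tip} holds far along the
sequence, and the claim is proved.

As $\mathcal C_L$ is a cone, we can iterate \eqref{eq:tip}. This gives
$(\fint_{B_{\vartheta^j}}|w|^2)^{1/2}\ge2^{-j-1}|c|$ for all $j$. If $w$ were in $C^{0,1/2}$, then
$w(0)=0$ and the left side would be $O(\vartheta^{j/2})$. This is impossible, because
$\vartheta<1/4$.
\end{proof}

Let $\mathcal Y$ be the space of $L$-Lipschitz functions $g\colon\R^{n-1}\to[0,1]$, with the uniform
distance. For an open ball $T\subset\R^{n-1}$ put $Q_T=T\times(-1,2)$. A \emph{$(T,k)$-solution for
$g$} is a function $w\in H^1_{\rm loc}(Q_T;\Rn)$ which vanishes in $\{x_n\le g(x')\}$, solves the
system in the rest of $Q_T$, and satisfies
\[
\sup_{Q_T}|w|=1,\qquad[w]_{C^{0,1/2}(Q_T)}\le k .
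\]
Let $\mathcal F(T,k)$ be the set of $g\in\mathcal Y$ which admit one. Suppose that $g_j\to g$ and
that $w_j$ are $(T,k)$-solutions for $g_j$. By the Arzel\`a--Ascoli theorem and the Caccioppoli
inequality, a subsequence converges uniformly, and weakly in $H^1_{\rm loc}$, to a
$(T,k)$-solution for $g$. In particular $\mathcal F(T,k)$ is closed.

\begin{lemma}\label{lem:needles}
There is $L=L(n,\C)$ with the following property. Let $g\in\mathcal Y$ vanish on an open ball
$T^*\Subset T$, and let $k\in\mathbb N$ and $\delta\in(0,1]$. Then there is $b\in C_c^\infty(T^*)$
with $0\le b\le\delta$ and $\Lip b\le L$ such that $g+b\notin\mathcal F(T,k)$.
\end{lemma}

\begin{proof}
As $L\to\infty$, the compact sets $\{0\le x_n\le1-L|x'|\}$ decrease to a segment. So there are
functions $\zeta\in C_c^\infty(B_2)$, equal to $1$ on these sets, with
$\kappa_L:=\|\zeta\|_{H^1}\to0$. We choose $L\ge L_0$ below.

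Suppose that the conclusion fails. Let $(y_i)$ be a dense sequence of distinct points of $T^*$,
and set
\[
g_{N,h}(x'):=g(x')+\sum_{i=1}^N(h-L|x'-y_i|)_+ .
\]
For fixed $N$ and small $h$, the added needles are disjoint, and their sum is a uniform limit of
admissible functions $b$. Hence $g_{N,h}\in\mathcal F(T,k)$. Let $w_h$ be corresponding
$(T,k)$-solutions. Along a sequence $h\to0$ they converge to a $(T,k)$-solution $w^N$ for $g$. By
\eqref{eq:lin}, $w^N$ is of class $C^2$ from above up to $T^*\times\{0\}$.

\textbf{Step 1. We have $\nabla w^N(y_i,0^+)=0$ for $i\le N$.}
Translate $(y_i,0)$ to the origin. The gradient has the form $a\otimes e_n$; suppose that $a\ne0$.
Fix $\rho$ so small that, for small $h$, the ball $B_{2\rho}$ lies in $T^*\times(-1,2)$ and meets only
one needle. Write $\mathcal E(v)=\int_{B_\rho^+}\C e(v):e(v)$, and let $v_h$ minimise $\mathcal E$ in
$w_h+H^1_0(B_\rho^+;\Rn)$. Since $w_h\weak w^N$ in $H^1(B_\rho^+)$ and $w^N$ solves the system in
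$B_\rho^+$, also $v_h\weak w^N$. By \eqref{eq:lin}, $v_h\to w^N$ in $C^2(B^+_{\rho/2})$. Therefore
\begin{equation}\label{eq:vh}
|\nabla v_h-a\otimes e_n|=o(1),\qquad|v_h-ax_n|=o(h)\qquad\text{uniformly in }B_{2h}^+ .
\end{equation}
Put $\zeta_h=\zeta(\cdot/h)$. The function $w_h$ minimises $\mathcal E$ in the same class under the
constraint of vanishing on the needle, and $(1-\zeta_h)v_h$ is a competitor. As $v_h$ is
$\mathcal E$-orthogonal to $H^1_0(B_\rho^+;\Rn)$, \eqref{eq:vh} gives for small $h$
\[
\mathcal E(w_h-v_h)=\mathcal E(w_h)-\mathcal E(v_h)\le\mathcal E(\zeta_hv_h)\le C\kappa_L^2|a|^2h^n .
\]
Korn's inequality in $H^1_0$ and Poincar\'e's inequality in $B_{2h}^+$ yield
$\|w_h-v_h\|_{L^2(B_{2h}^+)}\le C\kappa_L|a|h^{1+n/2}$. Let $s=\eta/4$. Using \eqref{eq:vh} again,
\[
\Big(\fint_{B_{sh}(he_n)}|w_h-ha|^2\dx\Big)^{1/2}\le\big(2s+Cs^{-n/2}\kappa_L\big)h|a|,
\]
where $C$ depends only on $n$ and $\C$. We fix $L$ so that the bracket is at most $\eta$. In
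$B_{sh}(he_n)$ the needle coincides with $he_n+\mathcal C_L$. Lemma~\ref{lem:tip} then contradicts
the H\"older continuity of $w_h$.

\textbf{Step 2. Conclusion.}
A subsequence of $w^N$ converges to a $(T,k)$-solution $w$ for $g$. By \eqref{eq:lin}, the gradients
converge locally uniformly from above up to $T^*\times\{0\}$. So $\nabla w(\cdot,0^+)=0$ on $T^*$,
and $w$ solves the system across $T^*\times\{0\}$. It is thus analytic in the connected open set
$(Q_T\cap\{x_n>g\})\cup Q_{T^*}$, and it vanishes in $T^*\times(-1,0)$. Hence $w\equiv0$, against
$\sup|w|=1$.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $n\ge3$, let $W$ be quadratic, and let $\beta,\gamma>0$. There are a bounded Lipschitz domain
$\Omega$ and a smooth datum $u_0$ such that, with $\dod=\partial\Omega$:
\begin{itemize}
\item[(i)] $\partial\Omega$ is differentiable at every point, and of class $C^\infty$ outside a
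compact set of $\hn$-measure less than $\gamma$;
\item[(ii)] problem \eqref{G} has no strong solution;
\item[(iii)] every weak minimiser satisfies $\hn(\ol{J_u}\sm J_u)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1. The domain.}
Let $B'_r$ denote balls in $\R^{n-1}$ centred at the origin. Take a compact set $S\subset B_1'$ with
empty interior and $0<\hn(S)<\gamma$. Enumerate as $(T_i,k_i)$ all the pairs formed by a ball meeting
$S$, with rational centre and radius, and a positive integer.

We define $g_i=b_1+\dots+b_i$ by induction, starting from $g_0=0$. Choose a ball
$T_i^*\Subset(T_i\cap B_1')\sm S$ which is contained in $\{\dist(\cdot,S)<1/i\}$ and whose closure
misses $\ol{T^*_j}$ for all $j<i$. This is possible because $S$ has empty interior and the earlier
balls are at positive distance from $S$. By Lemma~\ref{lem:needles}, choose $b_i\in C_c^\infty(T_i^*)$
with
\[
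0\le b_i\le\min\{1,\dist(T_i^*,S)^2,\delta_1,\dots,\delta_{i-1}\},\qquad\Lip b_i\le L,\qquad
g_i\notin\mathcal F(T_i,k_i).
\]
Then choose $\delta_i>0$ smaller than the distance of $g_i$ from the closed set
$\mathcal F(T_i,k_i)$.

The function $g=\sum_ib_i=\sup_ib_i$ belongs to $\mathcal Y$ and has compact support in $B_1'$. Since
$\|g-g_i\|_\infty\le\delta_i$,
\begin{equation}\label{eq:notF}
g\notin\mathcal F(T_i,k_i)\qquad\text{for every }i .
\end{equation}
The sum is locally finite outside $S$, and $0\le g\le\dist(\cdot,S)^2$. So $g$ is smooth outside $S$
and differentiable everywhere.

Let $\Omega_0$ be a smooth bounded convex domain with $\Omega_0\cap(B_2'\times\R)=B_2'\times(0,3)$, and
set
\[
\Omega:=\Omega_0\sm\{|x'|<1,\ x_n\le g(x')\}.
\]
Then (i) holds. Let $\Omega'$ be a ball containing $\ol\Omega$ and $\ol{B_2'}\times[-1,3]$. Let
$u_0=\eps\chi(x_n)e_n$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$.
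Fix $\eps>0$ so small that
\begin{equation}\label{eq:load}
\int_{\Omega'}W(e(u_0))\dx<\beta\,\hn(S).
\end{equation}

\textbf{Step 2. The crack projects onto $S$.}
Let $(u,\Gamma)$ be either a strong solution, or a weak minimiser together with $\Gamma=\Gamma_u$. In
both cases $u$ solves the system in $\Omega\sm\Gamma$, and it is locally in $H^1\cap C^{0,1/2}$ on
$\Omega'\sm\Gamma$. For a weak minimiser this is Lemma~\ref{lem:holder}. For a strong solution the same
proof applies: replacing $u$ by $u_0$ in $B_r(x)$ and $\Gamma$ by $\Gamma\cup\partial B_r(x)$ gives
$\int_{B_r(x)}|e(u)|^2\le Cr^{n-1}$.

Suppose that $\Gamma$ misses the segment $\{y\}\times[-1,3]$ for some $y\in S$. Then it misses
$\ol T\times[-1,3]$ for a rational ball $T\subset B_1'$ containing $y$. If $u$ did not vanish
identically in $Q_T$, a multiple of it would be a $(T,k)$-solution for $g$ with $k$ large. This is
excluded by \eqref{eq:notF}. So $u=0$ in $Q_T$ and, by analyticity, in
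$\{x'\in T,\ g(x')<x_n<3\}$. But $u$ is continuous at $(y,3)$ and equals $\eps e_n$ above that point,
which is a contradiction.

Hence the projection of $\Gamma$ contains $S$, and $\hn(\Gamma)\ge\hn(S)$. On the other hand,
comparison with $u_0$ and \eqref{eq:load} give $\hn(\Gamma)<\hn(S)$ for a strong solution, and
$\hn(J_u)<\hn(S)$ for a weak minimiser. This proves (ii) and (iii).
\end{proof}

\begin{remark}
Assertion (ii) holds also in the class used in \cite{CC}, where $u$ is of class $C^1$ in
$\Omega\sm\Gamma$ and continuous in $\Omega'\sm\Gamma$. If such a function has finite energy, it is in
$H^1_{\rm loc}(\Omega'\sm\Gamma)$ by Korn's inequality in Lipschitz domains. The competitors used above
remain in that class.
\end{remark}

\appendix
\section{Proofs of the regularity results}

\begin{proof}[Proof of Proposition~\ref{prop:tang}]
Normalise $\nu(B_1)=1$. By Korn's inequality $\|w\|_{W^{1,p}}\le C$, after subtracting a rigid motion
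if $D=\emptyset$. Let $\sigma=DF(e(w))$, and let $\psi\in C_c^\infty(B_{7/8})$ equal $1$ in $B_{3/4}$.
Let $\Delta_h$ be a difference quotient in a direction $e_l$, with $l<n$ if $D=\Hs$. Testing the
equation with $\Delta_{-h}(\psi^2\Delta_hw)$ and using \eqref{eq:V}, we get
\[
I:=\int\psi^2|\Delta_hV|^2\dx\le C\Big|\int\Delta_h\sigma:\Phi\dx\Big|,\qquad
\Phi:=\nabla\psi\odot\psi\Delta_hw .
\]
Put $a=t+|e(w)|+|e(w)(\cdot+he_l)|$, which is bounded in $L^p(B_{7/8})$. If $p\ge2$, then
$|\Delta_h\sigma|\le Ca^{(p-2)/2}|\Delta_hV|$, and H\"older's inequality gives $I\le CI^{1/2}$.

If $p<2$, we move the difference quotient onto $\Phi$ and apply Korn's inequality to $\psi\Delta_hw$:
\[
I\le C\|\sigma\|_{L^{p'}}\|\nabla\Phi\|_{L^p}\le C\|e(\psi\Delta_hw)\|_{L^p}
\le C+C\|\psi\Delta_he(w)\|_{L^p}\le C+CI^{1/2}.
\]
The last step uses $|\Delta_he(w)|\le Ca^{(2-p)/2}|\Delta_hV|$ and H\"older's inequality. In both cases
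$I\le C$, uniformly in $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We use an estimate of Reshetnyak \cite{Res}. For $z\in W^{1,p}(U;\Rn)$, with $U$ bounded and convex,
there is a rigid motion $a$ such that
\begin{equation}\label{eq:res}
|z(x)-a(x)|\le C(U)\int_U|x-y|^{1-n}|e(z)(y)|\,\mathrm dy\qquad\text{for a.e.\ }x\in U .
\end{equation}
Let $z_k=(w_k-\xi_kx-a_k)/\delta_k$, where the rigid motion $a_k$ is chosen so that $z_k$ satisfies
\eqref{eq:res} with $a=0$. The functions $\phi_k(s)=(1+\delta_ks)^{p-2}s^2$ are convex and uniformly
doubling on $[0,\infty)$. By \eqref{eq:V},
\begin{equation}\label{eq:phi}
\int_U\phi_k(|e(z_k)|)\dx\le C .
\end{equation}
Hence $z_k$ is bounded in $W^{1,q}(U)$ for $q=\min\{p,2\}$, and along a subsequence $z_k\to z$ weakly
and almost everywhere. On $\{\delta_k|e(z_k)|\le1\}$ the strains are bounded in $L^2$, and the
complement has measure $O(\delta_k^2)$. So $\|e(z)\|_{L^2}\le C$, and $\|z\|_{H^1}\le C$ by Korn's
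inequality. By \eqref{eq:res}, \eqref{eq:phi} and Jensen's inequality, $\phi_k(|z_k|)$ is bounded in
$L^r(U)$ for $1<r<n/(n-1)$. In particular it is equi-integrable.

Set $\mathbb A_k(\eta)=\delta_k^{-1}\big(DF_k(\xi_k+\delta_k\eta)-DF_k(\xi_k)\big)$, so that
$\Div\mathbb A_k(e(z_k))=0$ in $U$. By \eqref{eq:W}, $\mathbb A_k$ converges locally uniformly to the
positive definite tensor $\mathbb A=\lim D^2F_k(\xi_k)$. Moreover
$|\mathbb A_k(\eta)|\le C\phi_k(|\eta|)/|\eta|$, which gives
\begin{equation}\label{eq:young}
\int_{\{|e(z_k)|>R\}}|\mathbb A_k(e(z_k))|\dx\le\frac CR,\qquad
|\mathbb A_k(\eta)|\,s\le\eps\phi_k(|\eta|)+C_\eps\phi_k(s)
\end{equation}
for all $R,s,\eps>0$. By the first inequality, $\mathbb A_k(e(z_k))-\mathbb Ae(z_k)\to0$ in $L^1(U)$.
Thus $\Div\mathbb Ae(z)=0$ in $U$.

If $D=\Hs$, the traces of $z_k$ on $\{x_n=0\}$ are affine functions $b_k(x')$, and they converge to the
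trace $b(x')$ of $z$. If $D=\emptyset$, put $b_k=b=0$. Applying \eqref{eq:lin} to $z-b$, we get
$\|z\|_{C^2(U\cap B_{7/8})}\le C$. Let $\bar z_k=z+b_k-b$ and $y_k=z_k-\bar z_k$. Then $y_k\weak0$ in
$W^{1,q}(U)$, and $\int_{U\cap B_{7/8}}\phi_k(|y_k|)\to0$ by Vitali's theorem.

Take $\psi\in C_c^\infty(B_{7/8};[0,1])$ equal to $1$ in $B_{3/4}$. Testing the equation with
$\psi y_k\in W_0^{1,p}(U;\Rn)$, we find
\begin{multline*}
\int_U\psi\,\big(\mathbb A_k(e(z_k))-\mathbb A_k(e(\bar z_k))\big):e(y_k)\dx\\
=-\int_U\mathbb A_k(e(z_k)):(\nabla\psi\odot y_k)\dx-\int_U\psi\,\mathbb A_k(e(\bar z_k)):e(y_k)\dx .
\end{multline*}
The first term on the right tends to zero by \eqref{eq:phi} and \eqref{eq:young}. The second does
too, because $\psi\,\mathbb A_k(e(\bar z_k))$ converges uniformly. By \eqref{eq:V}, the left side is
at least
\[
c\,\delta_k^{-2}\int_{U\cap B_{3/4}}|V_{t_k}(e(w_k))-G_k|^2\dx,\qquad
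G_k:=V_{t_k}(\xi_k+\delta_ke(\bar z_k)).
\]
Finally $\Lip G_k\le C\delta_k$, since the maps $V_{t_k}$ are uniformly Lipschitz near $\xi_k$.
\end{proof}

\end{document}
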